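# Analytical Expressions for All Resonance Islands of the Froeschlé Map, and Islands in Higher-dimensional Symplectic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every resonance of the 4-dimensional Froeschlé map carries an island. We find the exact order at which it appears, its renormalization map and its width, with rigorous error estimates. For non-separable trigonometric potentials in any dimension, all but finitely many resonances carry an island if the harmonics are primitive vectors, and all resonances do for almost all amplitudes.

## 1. Introduction

The phase space of a nearly integrable system with many degrees of freedom is crossed by a dense web of resonances. The usual account of Hamiltonian chaos attaches a pendulum-like island to each of them [1]. In the common models, however, the potential has only a few harmonics. A general resonance is then excited only at a high order of perturbation theory, by many terms that may cancel. For two uncoupled standard maps, most resonances have no island at any order.

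Goto [2] studied the Froeschlé map [3] by a first-order renormalization method. He obtained the island on which one of the two frequencies vanishes, tested it numerically, and noted that an error estimate was missing. At that order only three resonances are visible. This leaves the question of which other resonances carry islands, and what those islands are.

Averaging reduces a map near a resonance to a flow with a very small error [4, 5], but does not show that the resulting potential is non-constant. Biasco and Chierchia [6] obtain a pendulum at high simple resonances of generic analytic flows, using lower bounds on Fourier coefficients that exclude trigonometric polynomials. For flows with trigonometric polynomial potentials, Kozlov and Treshchev [7] found secular terms along special sequences of harmonics $j\alpha+\beta$. A recent study of two-harmonic flows [8] takes non-cancellation on a dense set of resonances as a hypothesis.

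For maps, Olvera [9] investigated island sizes in two dimensions. Arnaud, Massetti and Sorrentino [10] proved that a Lagrangian torus of periodic points with a given rotation vector exists for at most finitely many $\varepsilon$. Their theorem also holds for uncoupled maps, so it does not decide whether a given resonance hyperplane carries an island. As far as we know, this has been open even for the Froeschlé map.

In this article we settle the question for that map and for a large class of others. In §2 we derive and justify a renormalization map at arbitrary order. In §3 we show that the resonance $k\cdot\omega=2\pi m$ of the Froeschlé map has an island of width proportional to $\varepsilon^{N/2}$, where

$$N=\max(|k_1|,|k_2|)\quad(k_1k_2\ge0),\qquad N=|k_1|+|k_2|+1\quad(k_1k_2<0),$$

and we give the constant. In §4 we treat general potentials. The new idea there is that the absence of an island would spread from one resonance to others through their intersections, until it reached a resonance that certainly has one.

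## 2. The standard map

We first set up the method for the standard map $F$ with $d$ degrees of freedom,

$$y^{n+1}=y^n-\varepsilon\nabla V(x^n),\qquad x^{n+1}=x^n+y^{n+1},\qquad V(x)=\sum_{\gamma\in S}v_\gamma e^{i\gamma\cdot x}. \tag{2.1}$$

Here $\varepsilon>0$ and $v_{-\gamma}=\bar v_\gamma\neq0$. The *spectrum* $S=-S$ is a finite set of nonzero vectors in a lattice $\Lambda\subset\mathbb R^d$, for instance $\mathbb Z^d$. With $Lx^n=x^{n+1}-2x^n+x^{n-1}$, the map reads $Lx^n=-\varepsilon\nabla V(x^n)$.

A *resonance* is a hyperplane $\ell=\{\omega:k\cdot\omega=2\pi m\}$ with $k\ne0$ and $(k,m)$ primitive in $\Lambda\times\mathbb Z$. We call $k$ its *generator*. It need not be primitive in $\Lambda$. Modulo the periods of the torus, each generator belongs to finitely many resonances.

### Secular terms

The Lindstedt series is the formal solution $x^n=\theta+u(\theta)$, where $\theta=\theta^0+n\omega$ and $u=\sum_{j\ge1}\varepsilon^ju_j$ has zero mean. Put $f=\varepsilon\nabla V(\theta+u)=\sum\varepsilon^jf_j$. It is classical that $f$ has zero mean, and the Fourier coefficients of $u$ are determined by

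$$D(\nu\cdot\omega)\,\hat u_j(\nu)=\hat f_j(\nu),\qquad D(t)=4\sin^2(t/2). \tag{2.2}$$

They are polynomial in the $v_\gamma$ and meromorphic in $\omega$.

We call $\ell$ **open of order $N$** if $u_N$ is the first coefficient with a pole along $\ell$. We call it **closed** if there is no such coefficient. The open resonances correspond to Poincaré's secular set [11].

With $w=iu$ and $z_\gamma=-\varepsilon v_\gamma e^{i\gamma\cdot\theta}$, Eq. (2.2) becomes

$$Dw=\sum_{\gamma\in S}\gamma\,z_\gamma e^{\gamma\cdot w}=if, \tag{2.3}$$

where $D$ multiplies the harmonic $\nu$ by $D(\nu\cdot\omega)$.

Keeping a single harmonic gives the semi-standard map, whose positive recursion is well known [12, 13]. Define $g(z;t)=\sum_{j\ge1}g_j(t)z^j$ and $e_j^\pm(t)$ by

$$e^{\pm g}=\sum_{j\ge0}e_j^\pm(t)z^j,\qquad g_j(t)=\frac{e^+_{j-1}(t)}{D(jt)}. \tag{2.4}$$

Let $\alpha$ be a longest vector of $S$. The only way to write $j\alpha$ as a sum of $j$ elements of $S$ is to repeat $\alpha$. Hence

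$$\hat w_j(j\alpha)=\alpha(-v_\alpha)^j|\alpha|^{2j-2}g_j(\alpha\cdot\omega).$$

If $t/2\pi$ has reduced denominator $j$, then $e^+_{j-1}(t)$ is finite and positive, so $g_j$ has a pole at $t$. Therefore

$$\text{every resonance with generator parallel to }\alpha\text{ is open.} \tag{2.5}$$

### The normal form

Fix a real $\omega_*$. Put $\eta=y-\omega_*$ and $\Gamma=\{\nu\in\Lambda:\nu\cdot\omega_*\in2\pi\mathbb Z\}$, and let $\tau$ translate $x$ by $\omega_*$. We use formal series in $\varepsilon$ whose coefficients are trigonometric polynomials in $x$, holomorphic in $\eta$ near $0$.

Write $\Phi_G$ for the time-one map of a Hamiltonian $G$. By the Campbell–Hausdorff formula, the maps $\Phi_G$ with $G=O(\varepsilon)$ form a group $\mathcal G$. The following normal form is of a standard kind (compare [4, 14]).

**Lemma 1.** *There are a real $\Phi\in\mathcal G$ and a real $H=\frac12|\eta|^2+\sum_{j\ge1}\varepsilon^jH_j(x,\eta)$, with harmonics in $\Gamma$, such that*

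$$\Phi^{-1}F\Phi=\tau\Phi_H,\qquad H_1(x,0)=\sum_{\gamma\in S\cap\Gamma}v_\gamma e^{i\gamma\cdot x}.$$

*Proof.* The unperturbed map $F_0$ normalizes $\mathcal G$, and both $F=F_0\Phi_{\varepsilon V}$ and $\tau\Phi_H$ lie in $F_0\mathcal G$. If the identity holds below order $j$, then through order $j$ we have $\Phi^{-1}F\Phi=\tau\Phi_H\Phi_{\varepsilon^j\Delta}$ for some $\Delta$. Replacing $\Phi$ by $\Phi\Phi_{\varepsilon^jG}$ and adding $\varepsilon^jH_j$ to $H$ removes the discrepancy if

$$\hat\Delta(\nu)=\big(e^{i\nu\cdot(\omega_*+\eta)}-1\big)\hat G(\nu)+\frac{e^{i\nu\cdot\eta}-1}{i\nu\cdot\eta}\,\hat H_j(\nu). \tag{2.6}$$

For $\nu\notin\Gamma$ the first factor is invertible near $\eta=0$, and we solve for $\hat G$. For $\nu\in\Gamma$ we solve for $\hat H_j$, whose factor equals $1$ at $\eta=0$. At the first step $\Delta=V$. ∎

The Hamiltonian $H$ has its own Lindstedt series $Z(\theta)=(\theta,\xi)+O(\varepsilon)$. It solves $\xi\cdot\partial_\theta Z=X_H(Z)$, where $X_H$ is the Hamiltonian vector field, and it is unique under the zero-mean normalization [11]. Its harmonics lie in $\Gamma$. Its coefficients are holomorphic germs in $\xi$ divided by products of the forms $\nu\cdot\xi$, $\nu\in\Gamma\setminus\{0\}$.

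Since $\tau\Phi_HZ(\theta)=Z(\theta+\omega_*+\xi)$, the series $\Phi\circ Z$ is the Lindstedt series of $F$ at $\omega=\omega_*+\xi$, up to the shift of $\theta$ that restores the normalization. Composition with $\Phi^{\pm1}$ and this shift involve no division. Thus *the series of $F$ and $H$ acquire their first pole on a resonance through $\omega_*$ at the same order.*

### The renormalization map

Suppose now that $\omega_*$ lies on $\ell$ and on no other resonance, so that $\Gamma=\mathbb Zk$. If $\nu\in\mathbb Zk\setminus\{0\}$ and $\hat\Delta(\nu)$ vanishes on $\ell$, it is divisible by $e^{i\nu\cdot\eta}-1$, and we absorb it into $G$ in (2.6). If this is always possible, $H$ is independent of $x$ and $\ell$ is closed.

Otherwise let $N$ be the first order at which it fails. The zero-mean part of $H_N$, restricted to $y=\omega\in\ell$, is a trigonometric polynomial $U(\phi;\omega)\not\equiv0$ in $\phi=k\cdot x$. The series $Z$ is regular below order $N$. At order $N$ the Fourier coefficients of its $x$-component are

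$$\frac{i\nu\,\hat H_N(\nu)}{(\nu\cdot\xi)^2}+\frac{\nabla_\eta\hat H_N(\nu)}{i\nu\cdot\xi}.$$

So $\ell$ is open of order $N$. Comparing the double poles with (2.2) shows that $U$ can be read off from the secular term:

$$\sum_{\nu\in\mathbb Zk}\hat f_N(\nu)e^{i\nu\cdot\theta}=k\,U'(k\cdot\theta;\omega)\qquad(\omega\in\ell). \tag{2.7}$$

To pass to true orbits, fix an integer $M\geq1$ and truncate $H$ and the generator of $\Phi$ after order $M+2N$. This gives an analytic symplectic change of variables, $O(\varepsilon)$-close to the identity on a fixed neighbourhood of the torus $y=\omega_*$. In the new variables the map is $\tau\Phi_H+O(\varepsilon^{M+2N+1})$.

Write

$$y=\omega+\big(c_\varepsilon(\omega)+\varepsilon^{N/2}p\big)k,\qquad\omega\in\ell,$$

where $c_\varepsilon=O(\varepsilon)$ locates the critical point of the $x$-average of $H$ in the direction $k$. For bounded $p$, $H$ is a function of $\omega$ plus $\varepsilon^N\mathcal H_\varepsilon$, where

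$$\mathcal H_\varepsilon=\mathcal H+O(\varepsilon^{1/2}),\qquad \mathcal H=\tfrac12|k|^2p^2+U(\phi;\omega).$$

The estimate also holds for derivatives.

The flow of $H$ preserves $\omega$ and $\mathcal H_\varepsilon$. It satisfies $\dot\phi=\varepsilon^{N/2}\partial_p\mathcal H_\varepsilon$ and $\dot p=-\varepsilon^{N/2}\partial_\phi\mathcal H_\varepsilon$, and $\tau$ only adds $2\pi m$ to $\phi$. One step of the true map therefore changes $\omega$ and $\mathcal H_\varepsilon$ by $O(\varepsilon^{M+1})$. By induction, $p$ stays bounded for $\varepsilon^{-M}$ steps and the total change is $O(\varepsilon)$. Taylor's formula gives $L\phi=\ddot\phi+O(\varepsilon^{3N/2})$. We have proved the following.

**Theorem 1.** *Let $\ell$ be open of order $N$, let $\omega_*\in\ell$ lie on no other resonance, and fix $M$. In the above variables, for small $\varepsilon$, every orbit with $\omega^0$ near $\omega_*$ and $p^0$ in a given bounded set satisfies*

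$$L\phi^n=-\varepsilon^N|k|^2\,U'(\phi^n;\omega^0)+O(\varepsilon^{N+1/2}), \tag{2.8}$$

$$\omega^n=\omega^0+O(\varepsilon),\qquad \mathcal H^n=\mathcal H^0+O(\varepsilon^{1/2}),$$

*for $|n|\le\varepsilon^{-M}$. The neighbourhood of $\omega_*$ and the constants are independent of $\varepsilon$.*

Equation (2.8) is the renormalization map, and $\mathcal H<\max_\phi U$ is the island. An orbit that starts a fixed distance inside the island cannot pass a maximum of $U$ during this time. The full width of the island across $\ell$ is

$$2\sqrt{2(\max U-\min U)}\;\varepsilon^{N/2}.$$

## 3. The Froeschlé map

We now take $\Lambda=\mathbb Z^2$ and

$$V=A_1\cos x_1+A_2\cos x_2+C\cos(x_1+x_2),\qquad A_1A_2C\ne0. \tag{3.1}$$

This is the map of [2] with all variables multiplied by $2\pi$, so that $\omega=2\pi P$ in the notation used there.

We use the tree expansion of the Lindstedt series (see [15]). Let $\mathbf z=z_{\gamma_1}\cdots z_{\gamma_N}$ be a monomial containing $z_\gamma$ exactly $n_\gamma$ times. Suppose that $\sum\gamma_i=k$ and that no proper nonempty partial sum lies in $\mathbb Zk$. Put

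$$\rho(\mathbf z)=\frac1{\prod_\gamma n_\gamma!}\sum_{\text{trees on }\{1,\dots,N\}}\ \prod_{\text{edges }ij}\frac{\gamma_i\cdot\gamma_j}{D(\nu_{ij}\cdot\omega)}. \tag{3.2}$$

Here $\nu_{ij}$ is the sum of the harmonics on one side of the edge. On $\ell$ the two sides give the same divisor.

Iteration of (2.3) expresses the coefficient of $\mathbf z$ in $z_\gamma e^{\gamma\cdot w}$ as the same sum, taken over trees rooted at a vertex of type $\gamma$. On $\ell$ the weight does not depend on the root, so

$$[\mathbf z]\,z_\gamma e^{\gamma\cdot w}=n_\gamma\,\rho(\mathbf z). \tag{3.3}$$

The monomial thus contributes $k\rho(\mathbf z)\mathbf z$ to $if$. By (2.7) it contributes $-\rho(\mathbf z)\mathbf z$ to $\varepsilon^NU$.

Up to the sign of $k$ and the exchange of the indices 1 and 2, there are two cases.

**The case $k=(a,b)$ with $a\ge b\ge0$.** The first entry of a sum of $j$ harmonics has modulus at most $j$. Nonzero multiples of $k$ therefore first occur in degree $a$, through $\mathbf z=z_{(1,0)}^{a-b}z_{(1,1)}^b$ and its conjugate. They contribute the potential $K\cos\phi$, where

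$$K=\left(-\tfrac12\right)^{a-1}A_1^{a-b}C^b\,\rho(\mathbf z). \tag{3.4}$$

All scalar products in (3.2) equal 1 or 2, and $0\le D\le4$. Cayley's count of trees gives, at every real point of $\ell$ other than a pole,

$$\rho(\mathbf z)\ge\frac{a^{a-2}}{4^{a-1}(a-b)!\,b!}>0.$$

Hence $\ell$ is open of order $a$.

**The case $k=(a,-b)$ with $a,b\ge1$.** Although $k$ is a sum of $a+b$ harmonics, nothing appears at that order. For $C=0$ the equations decouple, so only monomials containing $z_{\pm(1,1)}$ can contribute.

Let such a monomial have $c_\pm$ factors $z_{\pm(1,1)}$ and total harmonic $jk$ with $j\neq0$. With $c=c_+-c_-$, its degree is at least

$$c_++c_-+|ja-c|+|jb+c|\ \ge\ 1+|j|(a+b).$$

The lowest degree is $a+b+1$. It is attained only by

$$z_{(1,1)}\,z_{(1,0)}^{a-1}\,z_{(0,-1)}^{b+1},\qquad z_{(-1,-1)}\,z_{(1,0)}^{a+1}\,z_{(0,-1)}^{b-1}$$

and their conjugates. Both satisfy the condition on partial sums.

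Apply (3.3) with $\gamma=\pm(1,1)$. In the exponential we need only the uncoupled solutions $w_1=g(z_{(1,0)};\omega_1)$ and $w_2=-g(z_{(0,-1)};\omega_2)$. The contribution is again $K\cos\phi$, now with

$$K=\left(-\tfrac12\right)^{a+b}CA_1^{a-1}A_2^{b-1}\Big[A_2^2\,e^+_{a-1}(\omega_1)\,e^-_{b+1}(\omega_2)+A_1^2\,e^-_{a+1}(\omega_1)\,e^+_{b-1}(\omega_2)\Big]. \tag{3.5}$$

We must show that the two terms do not cancel identically on $\ell$. For this we use complex frequencies. Put $q=e^{it}$, so that $D(t)=-(1-q)^2/q$. As $q\to0$, Eq. (2.4) gives

$$g_1=-\frac q{(1-q)^2},\qquad \frac{g_2}{g_1^2}=\frac q{(1+q)^2},\qquad g_j=O(q^{2j-1}),$$

the last by induction. Consequently

$$e^\pm_j=\frac{(\mp q)^j}{j!}\Big(1+\big(2j\pm j(j-1)\big)q+O(q^2)\Big).$$

Put $q_r=e^{i\omega_r}$ for $r=1,2$, and move along the complexified line $\ell$ in the direction $i(b,a)$. Then $q_1,q_2\to0$, and the ratio of the two terms in (3.5) is asymptotic to a nonzero constant times $(q_2/q_1)^2$. If $a\ne b$ this tends to $0$ or $\infty$, so $K\not\equiv0$.

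If $a=b$, then $\lambda=q_2/q_1$ is a primitive $a$-th root of unity. The bracket in (3.5) is a nonzero constant times $q_1^{2a}$ times

$$A_2^2\lambda^2\big(1+(d_++d_-\lambda)q_1\big)+A_1^2\big(1+(d_-+d_+\lambda)q_1\big)+O(q_1^2),$$

where $d_+=a(a-1)$ and $d_-=(a+1)(2-a)$. The constant term vanishes only if $\lambda^2=-1$ and $A_1^2=A_2^2$. In that case $a=4$, and the coefficient of $q_1$ is $-22A_1^2(1-\lambda)\ne0$. So $K\not\equiv0$ in every case.

**Theorem 2.** *Every resonance of the Froeschlé map (3.1) is open. Its order is $N=\max(|k_1|,|k_2|)$ if $k_1k_2\ge0$, and $N=|k_1|+|k_2|+1$ otherwise. In the sense of Theorem 1, its renormalization map is*

$$L\phi^n=\varepsilon^N|k|^2K(\omega)\sin\phi^n, \tag{3.6}$$

*and its island has width $4|K|^{1/2}\varepsilon^{N/2}$. The amplitude $K$ is given by (3.4) or (3.5). It has no real zero in the first case, and finitely many per period of $\ell$ in the second.*

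The last assertion holds because $K$ is a nonzero rational function of an exponential coordinate on $\ell$. Some low-order cases follow.

| $k$ | $N$ | $K$ |
|---|---|---|
| $(1,0)$ | 1 | $A_1$ |
| $(1,1)$ | 1 | $C$ |
| $(2,0)$ | 2 | $-A_1^2/16$ |
| $(2,1)$ | 2 | $-A_1C/\big(2D(\omega_1)\big)$ |
| $(1,-1)$ | 3 | $C(A_1^2+A_2^2)\cos\omega_1/\big(4D(\omega_1)D(2\omega_1)\big)$ |

The first and third rows reproduce the two renormalization maps of [2].

## 4. Generalized Froeschlé maps

For a general potential, different monomials can cancel and the leading order is not known in advance. We therefore use an argument that does not compute it.

Let $d\ge2$. Two vectors are *oblique* if they are neither parallel nor orthogonal. We call $V$ *non-separable* if $S$ spans $\mathbb R^d$ and is not the union of two nonempty mutually orthogonal subsets. This condition is necessary for what follows. Without it, the harmonics of $u$ lie in at most two proper subspaces, and all resonances with generators outside them are closed.

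A non-separable spectrum contains a *connected basis*, meaning a basis of $\mathbb R^d$ whose graph of non-orthogonal pairs is connected. To build one, repeatedly add a harmonic that is neither in the current span nor orthogonal to it.

### Integrals along the pendulum

Let $\psi(t)$ be the rotation of the pendulum $\frac12\dot\psi^2-\cos\psi=E>1$ with $\psi(0)=0$ and $\dot\psi>0$. Let $T(E)$ be its period. Fix a real $c\ne0$ and put

$$\sigma(E)=-\frac{2\pi c}{T(E)},\qquad I_s(E)=\int_{-T/2}^{T/2}e^{is\psi(t)+i\sigma t}\,dt\qquad(s\in c+\mathbb Z).$$

These are subharmonic Melnikov integrals, and their integrands are $T$-periodic.

**Lemma 2.** *The functions $I_s$ with $s\ne0$ are linearly independent over $\mathbb C[\sigma,\sigma^{-1}]$.*

*Proof.* Integrate the derivatives of $e^{is\psi+i\sigma t}$ and $\dot\psi e^{is\psi+i\sigma t}$ over a period. For $s\ne0$ the two identities combine to give

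$$\left(s+\tfrac12\right)I_{s+1}+\left(2Es-\frac{\sigma^2}{s}\right)I_s+\left(s-\tfrac12\right)I_{s-1}=0. \tag{4.1}$$

If $c$ is an integer, we also have $I_0=0$.

Let $a$ be the least positive and $b$ the greatest negative element of $c+\mathbb Z$. By (4.1), for $j\ge0$ the function $I_{a+j}$ is a combination of $I_a$ and $I_b$ with coefficients polynomial in $E$ and $\sigma$. The coefficient of $I_a$ has degree exactly $j$ in $E$, and that of $I_b$ has lower degree. The same holds for $I_{b-j}$ with $a$ and $b$ exchanged.

Suppose there is a nontrivial relation. Taking the largest $j$ that occurs in it, we see that it reduces to

$$P(E,\sigma)I_a+Q(E,\sigma)I_b=0 \tag{4.2}$$

with polynomials $P,Q$ not both zero. After division by a power of $E-1$, we may assume that $P(1,\cdot)$ and $Q(1,\cdot)$ are not both zero.

We now approach the separatrix. Integration by parts gives

$$-i\sigma I_s=is\int_{-\pi}^{\pi}e^{is\psi+i\sigma t_E(\psi)}d\psi,\qquad t_E(\psi)=\int_0^\psi\frac{d\psi'}{\sqrt{2E+2\cos\psi'}}.$$

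Put $h=2(E-1)$ and $r=2\cos(\psi/2)$. On $[0,\pi]$ we have $r\ge2(\pi-\psi)/\pi$, so

$$\int_0^\pi|t_E-t_1|\,d\psi=\int_0^\pi(\pi-\psi)\Big(\frac1r-\frac1{\sqrt{r^2+h}}\Big)d\psi\le\frac\pi2\int_0^\pi\frac{h\,d\psi}{r^2+h}=O(\sqrt h).$$

Hence $-i\sigma I_s=M_s(\sigma)+O(\sqrt h)$, where

$$M_s(\sigma)=\int_{\mathbb R}\varphi_s'(t)e^{i\sigma t}dt,\qquad \varphi_s(t)=\Big(\frac{1+i\sinh t}{1-i\sinh t}\Big)^s.$$

Here $\varphi_s$ is $e^{is\psi}$ on the separatrix, and $M_s$ is holomorphic for $|\mathrm{Im}\,\sigma|<1$.

Since $T\sim\log(1/h)$, the error $\sqrt h$ is smaller than every power of $\sigma$. By (4.2), the holomorphic function $P(1,\sigma)M_a+Q(1,\sigma)M_b$ vanishes to infinite order at $0$, and hence identically. Fourier inversion gives

$$\tilde P(\partial_t)\varphi_a+\tilde Q(\partial_t)\varphi_b=0$$

with constant-coefficient polynomials $\tilde P,\tilde Q$ not both zero. This identity extends to $|\mathrm{Im}\,t|<\pi/2$.

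Near $t=\pm i\pi/2$, the function $\varphi_s$ is $(t\mp i\pi/2)^{\pm2s}$ times a non-vanishing holomorphic function. Suppose $\tilde P\ne0$. Since $a>0$, the first term has exact exponent $-2a-\deg\tilde P$ at $-i\pi/2$. Cancelling it requires $\tilde Q\neq0$ and $2b+\deg\tilde Q\ge2a+\deg\tilde P$, so $\deg\tilde Q>\deg\tilde P$. In the same way, at $+i\pi/2$, $\tilde Q\ne0$ forces $\tilde P\neq0$ and $\deg\tilde P>\deg\tilde Q$. This is a contradiction. ∎

### How a closed resonance spreads

The reduction to a pendulum near a double resonance is familiar [14]. Combot [16] used scaling limits and integrals along the limiting orbits to rule out first integrals of flows. Here the hypothesis concerns only one resonance, and Lemma 2 makes that sufficient.

**Lemma 3.** *Let $\ell$ have generator $k$, and let $\gamma\in S$ be oblique to $k$. Suppose that $\gamma$ or $k$ is primitive in $\Lambda$, and that $S\cap(\mathbb Zk+\mathbb Z\gamma)=\{\pm\gamma\}$. Then:*

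1. *There is $\omega_*\in\ell$ with $\Gamma=\mathbb Zk+\mathbb Z\gamma$.*
2. *If $\ell$ is closed, so is every resonance through $\omega_*$ whose generator is oblique to $\gamma$.*

*The same holds for the potential $V+\varepsilon V_1$, where $V_1$ is any real trigonometric polynomial with harmonics in $\Lambda$.*

The generators of the resonances through $\omega_*$ are exactly the vectors $ak+b\gamma$ with $a,b$ coprime.

*Proof.* **Choice of the point.** Let $\Pi$ be the plane spanned by $k$ and $\gamma$.

If $\gamma$ is primitive, complete it to a basis $\gamma,e$ of $\Lambda\cap\Pi$ and write $k=a\gamma+be$. Let $j$ be the product of the primes dividing $b$ but not $m$. Since $\gcd(a,b,m)=1$, the number $m-aj$ is coprime to $b$. Impose $\gamma\cdot\omega_*=2\pi j$ and $e\cdot\omega_*=2\pi(m-aj)/b$.

If $k$ is primitive, take a basis $k,e$ and write $\gamma=ak+be$. Impose $k\cdot\omega_*=2\pi m$ and $e\cdot\omega_*=2\pi/b$.

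In both cases $\Gamma\cap\Pi=\mathbb Zk+\mathbb Z\gamma$. A generic choice of the remaining components ensures $\Gamma\subset\Pi$.

**Scaling.** In Lemma 1 put $\varepsilon=\delta^2\mu$, replace $\eta,\xi$ by $\delta\eta,\delta\xi$, and divide $H$ by $\delta^2$. This expands each coefficient of $Z$ into homogeneous rational functions of $\xi$. A power of a linear form divides a germ exactly when it divides all its homogeneous components. So the absence of poles on a resonance through $\omega_*$ is unaffected.

After a rotation, a dilation, a translation of $x$ and a rescaling of $\mu$, we have

$$H=H^{(0)}+O(\delta),\qquad H^{(0)}=\tfrac12\big(p^2+J^2+|\zeta|^2\big)-\mu\cos\psi.$$

Here $\psi,\chi$ are orthogonal coordinates in $\Pi$ with momenta $p,J$, and $\zeta$ denotes the other momenta. In these coordinates $\gamma=(1,0)$ and $k=(s_0,r_0)$, with $s_0r_0\ne0$. A term $\varepsilon V_1$ affects only the remainder.

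Let $\mathcal B$ consist of the finite sums of harmonics $e_{s,r}=e^{i(s\psi+r\chi)}$, $(s,r)\in\Gamma$, with coefficients in $\mu\,\mathbb C[\mu,p,\zeta,J,J^{-1}]$. The coefficient of each $\delta^j$, $j\geq1$, in $H$ lies in $\mathcal B$. Transformations $\Phi_{\delta^jG}$ with $G\in\mathcal B$ preserve this form. Their only denominators are powers of $J$. By the argument of §2, they neither create nor remove poles on a resonance whose generator is oblique to $\gamma$.

**Reduction.** Let $\mathcal D=p\partial_\psi+J\partial_\chi-\mu\sin\psi\,\partial_p$ be the derivative along $H^{(0)}$. We claim that every $W\in\mathcal B$ can be written as

$$W=\mathcal DG+\bar W+W^*,\qquad W^*=\sum_{sr\ne0}W_{s,r}(J,\zeta,\mu)\,e_{s,r}, \tag{4.3}$$

with all three of $G,\bar W,W^*$ in $\mathcal B$ and $\bar W$ independent of $\chi$.

Consider a term $p^le_{s,r}$ with $r\ne0$. If $s\ne0$ and $l\ge1$, subtract $\mathcal D(p^{l-1}e_{s,r})/(is)$. If $s=0$, subtract $\mathcal D(p^le_{0,r})/(irJ)$. In each case the remainder is zero or has lower degree in $p$. Induction proves (4.3).

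The transformation $\Phi_{\delta^jG}$ removes $\mathcal DG$ at order $j$. We apply this successively for $j=1,2,\dots$.

**The term $W^*$ always vanishes.** Suppose it first fails to vanish at order $j$. The $J$-component of the Lindstedt equation is then

$$\xi\cdot\partial_\theta Z_J=-\delta^j\,\partial_\chi W^*(Z^{(0)})+O(\delta^{j+1}), \tag{4.4}$$

where $Z^{(0)}$ is the series of $H^{(0)}$. It consists of the pendulum rotation $\psi(\theta_1)$ with frequency $\xi_1$, together with $\chi=\theta_2$, $J=\xi_2$ and constant $\zeta$.

Choose $r$ such that some $W_{s,r}\neq0$. Because $\Gamma=\mathbb Zk+\mathbb Z\gamma$, we have $r=nr_0$ for an integer $n\ne0$. The corresponding $s$ all lie in $c+\mathbb Z$, where $c=ns_0\ne0$.

Take the harmonic $nk$ in (4.4). Its left side is $in(k\cdot\xi)\hat Z_J(nk)$, which vanishes on $k\cdot\xi=0$ because $\ell$ is closed. Hence

$$\sum_{s\neq0}W_{s,r}(-c\xi_1/r,\zeta,\mu)\int_{-\pi}^{\pi}e^{is\psi(\theta_1)-ic\theta_1}d\theta_1=0 \tag{4.5}$$

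as a power series in $\mu$.

The pendulum series converges for small $\mu/\xi_1^2$, so (4.5) is a true identity there. Fix $\mu>0$ and $\zeta$ so that some $W_{s,r}$ is a nonzero Laurent polynomial in $J$, and rescale time to make $\mu=1$. Then (4.5) is a nontrivial relation among the $I_s$ over $\mathbb C[\sigma,\sigma^{-1}]$. It holds for large $E$, and by analyticity for all $E>1$. This contradicts Lemma 2.

Thus $H$ is formally conjugate to a Hamiltonian independent of $\chi$. The Lindstedt series of that Hamiltonian has harmonics in $\mathbb Z\gamma$, and poles only on $\xi_1=0$ and $\xi_2=0$. This proves the lemma. ∎

### The open resonances

**Theorem 3.** *Let $d\ge2$, let $V$ be non-separable, and put $R=\max_{\gamma\in S}|\gamma|$.*

*(a) Suppose that $S$ contains a connected basis $B$ of primitive vectors, with $S\cap\mathbb R\gamma=\{\pm\gamma\}$ for $\gamma\in B$. Let $\kappa>0$ be the least of the numbers $|\sin\vartheta|,|\cos\vartheta|$, where $\vartheta$ runs over the angles between distinct non-orthogonal members of $B$. Then every resonance with $|k|>2R/\kappa$ is open, whatever the amplitudes $v_\gamma$.*

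*(b) If $d=2$, every resonance with a sufficiently long primitive generator is open, with no further hypothesis on $V$.*

*(c) For every non-separable spectrum and Lebesgue-almost all amplitudes, every resonance is open.*

The hypothesis of (a) holds in particular when all harmonics are primitive.

*Proof.* (a) Say that $\gamma\in B$ *suits* a vector $k$ if $k\cdot\gamma\ne0$ and $\operatorname{dist}(k,\mathbb R\gamma)>R$.

Some member of $B$ suits each $k$ with $|k|>2R/\kappa$. To see this, choose $\gamma\in B$ with $k\cdot\gamma\neq0$. If it does not suit $k$, the sine of the angle between them is below $\kappa/2$. Let $\gamma'$ be a neighbour of $\gamma$ in $B$. Then $\gamma'$ is not orthogonal to $k$, and the sine of its angle with $k$ exceeds $\kappa/2$. So $\gamma'$ suits $k$.

Call $k\in\mathbb Q\Lambda$ *bad* if a nonzero integer multiple of it generates a closed resonance. Call a step from $k$ to $k+t\gamma$, with $t\in\mathbb Q$ and $\gamma\in B$, *allowed* if $\gamma$ suits both ends. Allowed steps are reversible, and they preserve badness. Indeed, let $nk$ generate a closed resonance. The distance condition gives $S\cap(\mathbb Znk+\mathbb Z\gamma)=\{\pm\gamma\}$. Write $nt=b/a$ in lowest terms. By Lemma 3, the vector $ank+b\gamma=an(k+t\gamma)$ generates a closed resonance.

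Suppose that $\gamma_1\in B$ suits $k$. Number the rest of $B$ so that each $\gamma_j$ is non-orthogonal to an earlier one, and consider the path

$$k,\quad k+t_1\gamma_1,\quad\dots,\quad k+t_1\gamma_1+\dots+t_d\gamma_d.$$

The non-orthogonality conditions exclude finitely many hyperplanes in $(t_1,\dots,t_d)$. The distance conditions hold once $|t_1|$ is large. So allowed steps lead from $k$ to every rational vector outside one slab and finitely many hyperplanes. Any two such sets meet. Hence any two vectors suited by members of $B$ are joined by allowed steps.

Let $\alpha$ be a longest vector of $S$. Since $B$ is a connected basis, one of its members is oblique to $\alpha$, and it suits all large multiples of $\alpha$. These are not bad, by (2.5). Therefore no $k$ with $|k|>2R/\kappa$ is bad.

(b) Choose $\beta\in S$ oblique to $\alpha$ and longest on its own line. Suppose that a long primitive $k$ generates a closed resonance. As in (a), $\alpha$ or $\beta$ suits $k$, and Lemma 3 applies because $k$ is primitive.

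If $\beta$ suits $k$, the lemma gives a closed resonance with generator parallel to $\alpha$, contrary to (2.5).

If $\alpha$ suits $k$, we obtain a closed resonance generated by $k+b\alpha$, where $b$ is a large multiple of $\det(k,\alpha)$, computed in a basis of $\Lambda$. A prime dividing $k+b\alpha$ would divide this determinant, hence $b$, hence $k$. So the new generator is primitive. It is suited by $\beta$, which returns us to the previous case.

(c) Fix $\ell$. The polar part of each $u_j$ along $\ell$ is polynomial in the amplitudes, and there are countably many resonances. It therefore suffices to find one choice of amplitudes, zeros allowed, for which $\ell$ is open.

Take a connected basis $B\subset S$ and $V=\sum_{\gamma\in B}\cos(\gamma\cdot x)$. Replace $\Lambda$ by the lattice generated by $B$. This changes neither $u$ nor the family of resonance hyperplanes, and (a) now applies.

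Choose $\gamma\in B$ oblique to the generator of $\ell$, and split $V=V_0+V_1$ with $V_0=\cos(\gamma\cdot x)$. Let $\sum\varepsilon_0^i\varepsilon_1^ju_{ij}$ be the Lindstedt series with $\varepsilon_0V_0+\varepsilon_1V_1$ in place of $\varepsilon V$.

Take $\omega_*$ from Lemma 3 applied to $V_0$. By (a), some resonance $\ell'$ through $\omega_*$, with a long generator oblique to $\gamma$, is open for $V$. So some $u_{ij}$ has a pole on $\ell'$. It follows that $\ell'$ is open for $tV_0+\varepsilon V_1$, for all but finitely many $t$.

By Lemma 3, $\ell$ is also open for such a potential with $t\neq0$. So some $u_{ij}$ has a pole on $\ell$, and $\ell$ is open for $tV_0+V_1$, for all but finitely many $t$. ∎

## 5. Conclusions

The island found in [2] is the first member of a complete family. Every resonance of the Froeschlé map is governed by the standard map (3.6), with an explicit order and amplitude. The description holds in the sense of Theorem 1 for times longer than any fixed power of $1/\varepsilon$. For non-separable potentials with primitive harmonics, in any dimension, no choice of nonzero amplitudes can remove the island of a resonance beyond an explicit size.

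Some questions remain. Theorem 3 gives no upper bound for the order $N$. For exceptional amplitudes it does not decide the finitely many short generators in (a), or the resonances outside the hypotheses of (a) and (b). Finally, our estimates treat one resonance at a time, and the admissible range of $\varepsilon$ depends on the resonance and on the point chosen on it.
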